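# A one-variable proof of the Carlehed–Wiegerinck counterexample to Coman's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlehed and Wiegerinck proved that the pluricomplex Green function and the Lempert function of the bidisc differ for two poles of unequal weights on a coordinate axis. We give a short proof using one explicit analytic disc, the maximum principle, the Schwarz lemma and Montel's theorem. It works for all unequal positive weights. We also determine exactly where the two functions differ.

## 1. Introduction

Let $\mathbb D$ be the unit disc and let $\Omega\subset\mathbb C^n$ be a domain. Fix distinct poles $w_1,\dots,w_k\in\Omega$ with weights $\nu_1,\dots,\nu_k>0$. Call a plurisubharmonic function $u\le 0$ on $\Omega$ a *competitor* if
$$u(w)\le \nu_j\log\|w-w_j\|+O(1)\quad\text{near each }w_j .$$
The Green function and the Lempert function are
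$$g_\Omega(z)=\sup\{u(z): u\text{ is a competitor}\},$$
$$\delta_\Omega(z)=\inf\Big\{\sum_j\nu_j\log|\zeta_j| \;:\; f:\mathbb D\to\Omega\text{ holomorphic},\ f(0)=z,\ f(\zeta_j)=w_j\Big\}.$$
We omit the subscript when $\Omega=\mathbb D^2$.

The maximum principle gives $g_\Omega\le\delta_\Omega$. Equality holds for one pole in a convex domain (Lempert [Lem]). It also holds for two poles of equal weight in the ball (Coman [Co]) and in the bidisc (Kosiński, Thomas and Zwonek [KTZ]). Coman conjectured that it always holds in bounded convex domains. The first counterexample was the following.

**Theorem A** (Carlehed–Wiegerinck [CW, Théorème 1.3]). *Let $a,b\in\mathbb D\setminus\{0\}$ be distinct. Give one of the poles $(a,0),(b,0)\in\mathbb D^2$ weight $2$ and the other weight $1$. Then $\delta\not\equiv g$.*

### Previous work

The simplest proof of Theorem A known to me is the original one. It uses:

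1. a formula for $g$, verified through Lelong's uniqueness theorem for the complex Monge–Ampère equation with logarithmic poles [Lel];
2. Wikström's theorem on the existence of extremal discs through a subset of the poles [W1];
3. Wikström's theorem that $\delta$ is monotone in the pole set on convex domains [W1];
4. a computation of the Lempert functions with weights $(1,0)$ and $(1,1)$ at a test point, and a proof that they have no common extremal disc.

Later counterexamples concern other configurations: four equally weighted poles in the bidisc [TT], two unequally weighted poles in the ball [W2], product sets of poles [NZ], and three poles in the ball [T].

### What is new

We prove the following statement without using any of items 1–4.

**Theorem 1.** *Let $a,b\in\mathbb D$ be distinct. Give $(a,0)$ weight $p$ and $(b,0)$ weight $q$, where $p>q>0$. If $|ab|<|\gamma|<|a|$, then*
$$g(0,\gamma)\ \le\ (p-q)\log|a|+q\log|\gamma|\ <\ \delta(0,\gamma).$$

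Such $\gamma$ exist whenever $a\neq0$, so Theorem A follows by taking $(p,q)=(2,1)$.

The main new point is the first inequality. It comes from one explicit disc passing twice through the heavier pole, and this disc replaces all Monge–Ampère theory. The second inequality is proved directly from the definition of $\delta$.

The whole proof is in Section 2. Section 3 is not needed for Theorem A. There the same method recovers two other results of [CW] and shows that the range of $\gamma$ in Theorem 1 is sharp. The range treated in [CW] is $|ab|<|\gamma|<\min(|a|,|b|)$.

Several ideas are borrowed. The test point $(0,\gamma)$, the splitting of the weights and the use of equality in the Schwarz lemma come from [CW]. Step 2 below is a stripped-down form of their argument, with the usual normal-family argument (cf. [W1]) done in place. Bounding Green functions by discs that meet a pole several times goes back to Poletsky [P]; explicit discs of this kind give estimates for three poles in [MRST] and [T]. Degree-two Blaschke products are used to move preimages of poles in [NZ]. No result from these papers is used.

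## 2. Proof of Theorem 1

For $c\in\mathbb D$ let
$$m_c(\zeta)=\frac{c-\zeta}{1-\bar c\zeta}.$$
This automorphism of $\mathbb D$ exchanges $0$ and $c$, and $|\zeta-c|\le2|m_c(\zeta)|$. Put
$$z=(0,\gamma),\qquad t=\gamma/a,\qquad M=p\log|a|+q\log|t| .$$
Then $|b|<|t|<1$, and we must show that $g(z)\le M<\delta(z)$.

**Step 1: $g(z)\le M$.** Choose an automorphism $\varphi$ of $\mathbb D$ with $\varphi(t)=b/t$, and set
$$B(\zeta)=\zeta\varphi(\zeta),\qquad P=m_a\circ B,\qquad f=(B,\;P\,m_t),\qquad h=p\log|P|+q\log|m_t| .$$
Then $f$ maps $\mathbb D$ into $\mathbb D^2$, with $f(0)=z$ and $f(t)=(b,0)$. Moreover,
$$\|f-(a,0)\|\le3|P|\ \text{ on }\mathbb D,\qquad \|f-(b,0)\|=O(|m_t|)\ \text{ near }t. \tag{1}$$
The finite Blaschke products $P$ and $m_t$ have no common zero, since $P(t)=m_a(b)\ne0$.

Let $u$ be a competitor. The function $u\circ f-h$ is subharmonic (or identically $-\infty$) off the finitely many zeros of $Pm_t$. By (1) it is bounded above near these zeros, so it extends subharmonically across them. Since $u\le0$ and $h\to0$ at the unit circle, the maximum principle gives $u\circ f-h\le0$. Hence $u(z)\le h(0)=M$.

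**Step 2: $\delta(z)>M$.** Let $(F,H):\mathbb D\to\mathbb D^2$ be holomorphic and send $0,x,y$ to $z,(a,0),(b,0)$ respectively. Since $F(0)=0$ and $H$ vanishes at the distinct points $x$ and $y$, the Schwarz lemma gives $|F(\zeta)|\le|\zeta|$ and $|H|\le|m_xm_y|$. Thus $|a|\le|x|$ and $|\gamma|\le|xy|$. So both terms on the right of the identity
$$p\log|x|+q\log|y|-M=(p-q)\log\Big|\frac xa\Big|+q\log\Big|\frac{xy}{\gamma}\Big|$$
are nonnegative.

Suppose that $\delta(z)\le M$. Then both terms tend to $0$ along some sequence of such discs $(F_n,H_n)$, with points $x_n,y_n$. Since $p>q>0$, this forces $|x_n|\to|a|<1$ and $|y_n|\to|t|<1$. By Montel's theorem, a subsequence of $(F_n,x_n,y_n)$ converges to $(F,x,y)$, where $F:\mathbb D\to\mathbb D$ is holomorphic and
$$F(0)=0,\qquad F(x)=a,\quad |x|=|a|,\qquad F(y)=b,\quad |y|=|t| .$$
As $|F(x)|=|x|\neq0$, the Schwarz lemma shows that $F$ is a rotation. Hence $|b|=|t|$, contradicting $|b|<|t|$. ∎

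**Remark.** For Theorem A alone, one may take $t=\sqrt b$ and $\varphi=\mathrm{id}$. The test point is then $(0,a\sqrt b)$, and the disc is
$$f(\zeta)=\big(\zeta^2,\ m_a(\zeta^2)\,m_{\sqrt b}(\zeta)\big).$$
It meets $(b,0)$ at $\sqrt b$, and it meets $(a,0)$ at both $\sqrt a$ and $-\sqrt a$. The bound for $g$ counts both preimages of $(a,0)$, while the definition of $\delta$ allows only one.

## 3. Complements

### 3.1. Smooth strictly convex domains

The next statement contains [CW, Théorème 5.3].

**Corollary 2.** *In the setting of Theorem 1 there is a compact set $K\subset\mathbb D^2$, containing $z=(0,\gamma)$ and both poles, such that $g_\Omega(z)<\delta_\Omega(z)$ for every domain $\Omega$ with $K\subset\Omega\subset\mathbb D^2$.*

*Proof.* Keep the notation of Step 1 and fix $0<\varepsilon<\delta(z)-M$. Choose $r<1$ so that the zeros of $Pm_t$ lie in $\{|\zeta|<r\}$ and $h\ge-\varepsilon$ on $\{|\zeta|=r\}$. Let $K=f(\{|\zeta|\le r\})$.

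If $u$ is a competitor on $\Omega$, the argument of Step 1 on $\{|\zeta|\le r\}$ gives $u\circ f-h\le\varepsilon$. Every disc in $\Omega$ is also a disc in $\mathbb D^2$. Therefore
$$g_\Omega(z)\le M+\varepsilon<\delta(z)\le\delta_\Omega(z).\qquad∎$$

For large $N$ this applies to the smooth strictly convex domain $\{|z_1|^{2N}+|z_2|^{2N}+\|z\|^2/N<1\}$.

### 3.2. The formula for the Green function

Step 1 also proves the formula of [CW, Théorème 2.7], for any number of poles.

**Proposition 3.** *Give distinct poles $(a_1,0),\dots,(a_k,0)\in\mathbb D^2$ the weights $\nu_1\ge\dots\ge\nu_k>0$, and put $\nu_{k+1}=0$. Then*
$$g(z)=\sum_{j=1}^k(\nu_j-\nu_{j+1})\log\max\big\{|m_{a_1}(z_1)\cdots m_{a_j}(z_1)|,\ |z_2|\big\}.$$

*Proof.* Call the right side $G$. Each of its terms is plurisubharmonic and nonpositive. Near $(a_i,0)$, the logarithms with $j\ge i$ are at most $\log\|z-(a_i,0)\|+O(1)$, and their coefficients sum to $\nu_i$. So $G$ is a competitor and $G\le g$.

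Both functions equal $-\infty$ at the poles, so let $z$ be any other point. Both are unchanged when an automorphism of the first factor is applied to $z$ and to the poles. We may therefore assume $z=(0,\gamma)$. Put $c_0=1$ and $c_j=a_1\cdots a_j$.

Suppose first that $|c_j|<|\gamma|<|c_{j-1}|$ for some $j$. Put $t=\gamma/c_{j-1}$, so that $|a_j|<|t|<1$. Take $B$ as in Step 1, with $B(0)=0$ and $B(t)=a_j$, and set
$$f=\Big(B,\ m_t\prod_{i<j}(m_{a_i}\circ B)\Big),\qquad h=\nu_j\log|m_t|+\sum_{i<j}\nu_i\log|m_{a_i}\circ B| .$$

Otherwise, either $|\gamma|\le|c_k|$, in which case we put $j=k$, or $|\gamma|=|c_j|>|c_k|$ for some $j\geq 1$. Write $\gamma=\lambda c_j$ with $|\lambda|\le1$, and set
$$f(\zeta)=\Big(\zeta,\ \lambda\prod_{i\le j}m_{a_i}(\zeta)\Big),\qquad h=\sum_{i\le j}\nu_i\log|m_{a_i}| .$$

In both cases $f$ maps $\mathbb D$ into $\mathbb D^2$, $f(0)=z$, and summation by parts gives $h(0)=G(z)$. Also $h=\sum_{i\le j}\nu_i\log|P_i|$, where the $P_i$ are finite Blaschke products with pairwise disjoint zero sets, and $\|f-(a_i,0)\|=O(|P_i|)$ near the zeros of $P_i$. Exactly as in Step 1, every competitor $u$ satisfies $u(z)\le h(0)=G(z)$. ∎

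In particular, the first inequality in Theorem 1 is an equality.

### 3.3. Where the two functions differ

**Proposition 4.** *For distinct poles $(a,0),(b,0)\in\mathbb D^2$ with respective weights $p>q>0$,*
$$g(z)<\delta(z)\iff |m_a(z_1)\,m_b(z_1)|<|z_2|<|m_a(z_1)| .$$

*Proof.* After an automorphism of the first factor, we may assume $z=(0,\gamma)$. The condition becomes $|ab|<|\gamma|<|a|$, and it is sufficient by Theorem 1. It remains to prove $\delta(z)\le g(z)$ when the condition fails. We read the values of $g$ from Proposition 3.

If $|\gamma|\le|ab|$, write $\gamma=\lambda ab$ with $|\lambda|\le 1$. The disc $\zeta\mapsto(\zeta,\lambda m_a(\zeta)m_b(\zeta))$ gives
$$\delta(z)\le p\log|a|+q\log|b|=g(z).$$

If $|\gamma|\ge|a|$, then $g(z)=p\log|\gamma|$. Fix a real $x$ with $|\gamma|<x<1$. As $y\uparrow1$, we have $|m_x(y)|\to1$, while $|m_{a/x}(b/y)|\to|m_{a/x}(b)|<1$. So we can choose a real $y<1$ with $y>|b|$, $xy>|\gamma|$ and $m_{a/x}(b/y)=\mu\, m_x(y)$ for some $\mu\in\mathbb D$. The disc
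$$\zeta\mapsto\Big(\zeta\, m_{a/x}\big(\mu\, m_x(\zeta)\big),\ \frac{\gamma}{xy}\,m_x(\zeta)m_y(\zeta)\Big)$$
lies in $\mathbb D^2$ and sends $0,x,y$ to $z,(a,0),(b,0)$. Hence $\delta(z)\le p\log x+q\log y\le p\log x$. Letting $x\downarrow|\gamma|$ finishes the proof. ∎
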